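\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\curv}{\vec{\kappa}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The free boundary elastic flow in arc-length parametrization]{The length-preserving elastic flow with free boundary:\\ a short proof by arc-length parametrization}
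\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Dall'Acqua and Schlierf on existence and subconvergence for the length-preserving elastic flow of curves in $\R^n$ that meet a hypersurface orthogonally. In arc-length parametrization the flow is a semilinear system with constant coefficients and Neumann-type boundary conditions. Its long-time behavior follows from one differential inequality for the $L^2$-norm of the velocity. The subconvergence is obtained in $C^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The equilibrium shapes of a thin bent rod were investigated by James Bernoulli and determined by Euler; an account is given in \cite{Tru83}. In current terms, the rod is an immersion $\gamma\colon I\to\R^n$, where $I=[-1,1]$ and $n\geq2$. Its \emph{elastic energy} and its length are
\[
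\E(\gamma)=\int_I|\curv|^2\dd s,\qquad \Ll(\gamma)=\int_I\dd s,
\]
with $\dd s=|\partial_x\gamma|\dd x$, $\partial_s=|\partial_x\gamma|^{-1}\partial_x$ and $\curv=\partial_s^2\gamma$. If $\bot$ denotes the component normal to $\gamma$, the $L^2(\dd s)$-gradient of the energy is $\nabla\E(\gamma)=2(\partial_s^\bot)^2\curv+|\curv|^2\curv$. An \emph{elastica} is a curve with $\nabla\E(\gamma)=\lambda\curv$ for some $\lambda\in\R$.

\subsection{The elastic flow}

The steepest descent of $\E$ among curves of fixed length has the normal velocity
\begin{equation}\label{eq:V-geo}
V=-\nabla\E(\gamma)+\lambda(\gamma)\curv,\qquad
\lambda(\gamma)=\frac{1}{\E(\gamma)}\int_I\ip{\nabla\E(\gamma)}{\curv}\dd s,
\end{equation}
which is defined when $\E(\gamma)>0$. For closed curves, Dziuk, Kuwert and Sch\"atzle \cite{DKS02} established global existence and subconvergence by estimating the derivatives of the curvature in $L^2$. For open curves such estimates produce boundary terms, whose treatment changes with the boundary conditions. Clamped and hinged ends are studied in \cite{Lin12,DP14} without the length constraint and in \cite{DLP14,DLP17,RS24} with it. Networks, which carry third-order conditions at their junctions, are the subject of \cite{DLP19,GMP20}.

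\subsection{Free boundary conditions and main results}

Let $M\subseteq\R^n$ be a complete embedded hypersurface with unit normal $\xi$ and shape operator $S=-D\xi$. We assume that $M$ has a uniform tubular neighborhood, see Hypothesis~\ref{hyp:M}; this is automatic for compact $M$. The \emph{free boundary conditions} are
\begin{equation}\label{eq:bc-geo}
\gamma\in M,\qquad \partial_s\gamma=\tau\,\xi(\gamma),\qquad \partial_s^\bot\curv=-\tau\,S_\gamma\curv\qquad\text{at }x=\pm1,
\end{equation}
where $\tau\in\{-1,1\}$ may differ between the two ends. Thus the curve meets $M$ orthogonally, and the third condition is the associated natural one. Planar problems with ends on a line or on a cone appear in \cite{Dia24,GM24}. The general case is due to Dall'Acqua and Schlierf \cite{DS25}, and the purpose of this article is to reprove their two main theorems.

\begin{theorem}[{\cite[Theorem~1.1]{DS25}}]\label{thm:short}
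Suppose that $p>5$ and that the immersion $\gamma_0\in W^{4(1-\frac1p),p}(I,\R^n)$ satisfies \eqref{eq:bc-geo} and $\E(\gamma_0)>0$. Then for some $T>0$ there is a family of immersions
\[
\gamma\in C^0\big([0,T);W^{4(1-\frac1p),p}(I,\R^n)\big)\cap C^\infty\big((0,T)\times I,\R^n\big)
\]
with $\gamma(0,\cdot)=\gamma_0$ that satisfies $(\partial_t\gamma)^\bot=V$ for $0<t<T$ and \eqref{eq:bc-geo} for $0\leq t<T$.
\end{theorem}

The second theorem concerns smooth families of immersions $\gamma\colon[0,T)\times I\to\R^n$ with
\begin{equation}\label{eq:flow}
\partial_t\gamma=V\quad\text{and}\quad\eqref{eq:bc-geo}\quad\text{for all }0\leq t<T.
\end{equation}
Such a solution is \emph{maximal} if it has no smooth extension to a solution on a longer time interval.

\begin{theorem}[{cf.\ \cite[Theorem~1.3]{DS25}}]\label{thm:main}
Let $\gamma$ be a maximal solution of \eqref{eq:flow}, put $L=\Ll(\gamma(0,\cdot))$, and assume that
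\begin{equation}\label{eq:nonflat}
\zeta:=\inf_{0\leq t<T}\big(L-|\gamma(t,1)-\gamma(t,-1)|\big)>0.
\end{equation}
Then $T=\infty$. Every sequence $t_j\nearrow\infty$ has a subsequence along which the curves $\gamma(t_j,\cdot)$, reparametrized by constant speed and suitably translated, converge in $C^k$ for every $k\in\N$ to a smooth elastica of length $L$. If $M$ is compact, no translation is needed and the limit satisfies \eqref{eq:bc-geo}.
\end{theorem}

In \cite{DS25} the convergence is stated in $C^{4+\alpha}$ for $\alpha<\frac12$. The proof given there solves a quasilinear system with coupled boundary conditions, obtains smoothing through a parameter trick, and relates this system to \eqref{eq:flow} by a further parabolic equation for the reparametrization. It then bounds $\|\partial_s^3\curv\|_{L^2}$, using boundary identities for up to five derivatives of $\curv$ and a calculus of tensorial error terms. The following two observations replace all of these steps.

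First, since the length is constant, each curve can be parametrized by arc-length over the same interval $[0,L]$. The resulting family $u$ satisfies
\[
\partial_tu+2\partial_s^4u=F(u),\qquad \partial_su=G_1(u),\quad\partial_s^3u=G_3(u)\ \text{ at the ends},
\]
and each right-hand side has lower order than the corresponding left-hand side. Existence, uniqueness and uniform smoothing estimates therefore follow from the classical theory of the scalar operator $\partial_t+2\partial_s^4$. We do not impose that $|\partial_su|=1$ or that the ends lie on $M$. Both are recovered afterwards from a linear equation for $|\partial_su|^2-1$.

Second, in this parametrization the evolution of $\|V\|_{L^2}^2$ is a short explicit identity, see \eqref{eq:identity}. It contains no derivative of $\lambda$, and its boundary terms contain no derivative of the velocity. It implies that
\[
\log\big(1+\|V\|_{L^2}^2\big)+C_0\,\E
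\]
is nonincreasing for a suitable constant $C_0$. This yields a bound in $W^{4,2}$, which is all that the local theory requires.

Several ingredients come from earlier work. Estimating $\lambda$ by testing with the position vector, and combining this with the time integrability of $\|V\|_{L^2}^2$, is due to \cite{DKS02}; the version for open curves is \cite[Lemma~4.3]{DLP17}, and it is also used in \cite{DS25}. Energy estimates for time derivatives of the curve go back to \cite{Lin12,DP14}. Smoothing by a cut-off in time and continuation from a $W^{4,2}$-bound are used in \cite{GMP20}. The constant-speed gauge is well known, see \cite{HLS94}. It enters the convergence proofs of \cite{RS24,DS25} and the local theory for a related flow of closed planar curves in \cite{MW26}, and Koiso \cite{Koi96} studied a different, inextensible flow of unit-speed curves. Recovering a constraint from an equation for its defect is familiar from the harmonic map flow \cite{ES64}. Our contribution is the semilinear Neumann formulation of \eqref{eq:flow} together with the identity \eqref{eq:identity}. No result of \cite{DS25} is used. Apart from standard facts on function spaces, the proofs quote only the linear theory stated in Appendix~\ref{app:linear}.

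\subsection{Structure of the article}

Section~\ref{sec:prelim} rewrites the flow in arc-length parametrization. Section~\ref{sec:short} treats the semilinear problem and proves Theorem~\ref{thm:short}. Section~\ref{sec:long} contains the velocity estimate and the proof of Theorem~\ref{thm:main}. The appendix records the linear theory and an elementary lemma on reparametrizations, which is needed only for Theorem~\ref{thm:short}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions on the hypersurface}

We use the following consequence of \cite[Hypothesis~2.1]{DS25} as our standing assumption.

\begin{hypothesis}\label{hyp:M}
For some $\delta>0$, the signed distance $d$ to $M$, with $\nabla d=\xi$ on $M$, is smooth on $B_\delta(M)=\{y:\operatorname{dist}(y,M)<\delta\}$, and each of its derivatives is bounded there.
\end{hypothesis}

After composing $d$ with a cut-off function and halving $\delta$, we may assume that $d$ is defined on $\R^n$ with bounded derivatives of every order. We extend $\xi$ by $\xi=\nabla d$. Then $D\xi$ is symmetric, and
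\begin{equation}\label{eq:xi}
|\xi|=1,\qquad \ip{D\xi\,X}{\xi}=0\qquad\text{on $B_\delta(M)$ for all }X\in\R^n.
\end{equation}
Constants may depend on $n$, and on $M$ through $\delta$ and the bounds for the derivatives of $d$. They are therefore unchanged when $M$ is translated.

\subsection{Evolution equations and boundary conditions in arc-length}

Let $J=[0,L]$. A prime denotes the derivative with respect to $s\in J$, and $\|\cdot\|$ and $\|\cdot\|_\infty$ are the norms of $L^2(J)$ and $L^\infty(J)$. If $u\colon J\to\R^n$ has unit speed, then
\[
\curv=u'',\qquad \partial_s^\bot\curv=u'''+|u''|^2u',\qquad
(\partial_s^\bot)^2\curv=\big(u'''+|u''|^2u'\big)'+\tfrac12\big(|u''|^2\big)'u'.
\]
Hence $\nabla\E(u)=(2u'''+3|u''|^2u')'$, and \eqref{eq:bc-geo} becomes
\begin{equation}\label{eq:bc}
u\in M,\qquad u'=\tau\xi(u),\qquad u'''=\tau D\xi(u)u''-|u''|^2u'\qquad\text{on }\partial J.
\end{equation}

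For any $u\in C^3(J,\R^n)$ with $u''\not\equiv0$, not necessarily of unit speed, we define
\begin{equation}\label{eq:defs}
\begin{aligned}
\lambda&=\frac1{\|u''\|^2}\Big(\int_0^L\big(3|u''|^4-2|u'''|^2\big)\dd s+2\big[\ip{u''}{u'''}\big]_0^L\Big),\qquad \mu=3|u''|^2-\lambda,\\
\varphi(s)&=\int_0^s\big(2|u'''|^2-\mu|u''|^2\big)\dd r-2\big[\ip{u''}{u'''}\big]_0^s .
\end{aligned}
\end{equation}
These expressions involve at most three derivatives of $u$, and so does $\mu'=6\ip{u''}{u'''}$. For $u\in C^4$ we also set
\begin{equation}\label{eq:V}
V=-(2u'''+\mu u')'.
\end{equation}
Directly from \eqref{eq:defs},
\begin{equation}\label{eq:phi}
\varphi(0)=\varphi(L)=0,\qquad \varphi'=-\ip{2u''''+\mu u''}{u''}.
\end{equation}
If $|u'|\equiv1$, then $V=-\nabla\E(u)+\lambda\curv$ and $\varphi'=\ip{V}{u''}$, so that $\int_J\ip{V}{\curv}\dd s=0$. For unit-speed curves, $\lambda$ and $V$ thus agree with \eqref{eq:V-geo}.

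\begin{definition}
An \emph{arc-length flow} is a smooth family $u(t,\cdot)\colon J\to\R^n$ of unit-speed curves with $u''(t,\cdot)\not\equiv0$ that satisfies \eqref{eq:bc} and
\begin{equation}\label{eq:alf}
\partial_tu=V+\varphi u'.
\end{equation}
\end{definition}

By continuity, the signs $\tau$ in \eqref{eq:bc} do not depend on $t$.

\begin{lemma}\label{lem:gauge}
The solutions of \eqref{eq:flow} are exactly the maps $\gamma(t,x)=u(t,\sigma(t,x))$, where $u$ is an arc-length flow and $\sigma(t,\cdot)\colon I\to J$ is a smooth family of increasing diffeomorphisms with
\begin{equation}\label{eq:ode}
\partial_t\sigma=-\varphi(t,\sigma).
\end{equation}
Given $u$ and $\sigma(0,\cdot)$, there is a unique such family $\sigma$ on the whole time interval of $u$.
\end{lemma}

\begin{proof}
Let $\gamma$ solve \eqref{eq:flow} and put $\sigma(t,x)=\int_{-1}^x|\partial_x\gamma(t,y)|\dd y$. Since $V$ is normal, we have $\partial_t\sigma=-\int_{-1}^x\ip{V}{\curv}\dd s$. This vanishes at $x=1$ by \eqref{eq:V-geo}, so the length is constant. Hence $\gamma=u(t,\sigma)$ defines a smooth family $u$ of unit-speed curves on $J$, and \eqref{eq:ode} holds because $\varphi'=\ip V{u''}$ and $\varphi(0)=0$. Whenever \eqref{eq:ode} holds, the chain rule gives $\partial_t\gamma=\partial_tu-\varphi u'$, so \eqref{eq:flow} and \eqref{eq:alf} are equivalent. Finally, $\varphi$ is smooth and vanishes on $\partial J$, so the flow of \eqref{eq:ode} is a smooth family of diffeomorphisms of $J$.
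\end{proof}

Let $u$ be an arc-length flow and write $v=\partial_tu$. By \eqref{eq:alf}, \eqref{eq:phi}, and by differentiating $|u'|^2=1$ and $u'=\tau\xi(u)$ in time,
\begin{equation}\label{eq:v}
\ip{v'}{u'}=0\ \text{ on }J,\qquad\quad \ip{v}{u'}=0\ \text{ and }\ v'=\tau D\xi(u)v\ \text{ on }\partial J.
\end{equation}
Integrating by parts with \eqref{eq:V} and \eqref{eq:v}, we find
\[
\|V\|^2=\int_J\ip Vv\dd s=-2\int_J\ip{u''}{v''}\dd s+2\big[\ip{u''}{v'}-\ip{u'''}{v}\big]_0^L .
\]
The bracket vanishes by \eqref{eq:bc}, \eqref{eq:v} and the symmetry of $D\xi$. Therefore
\begin{equation}\label{eq:dissipation}
\frac{\dd}{\dd t}\E(u)=-\|V\|^2.
\end{equation}

\section{Short-time existence and uniqueness}\label{sec:short}

Throughout this section we fix $p>5$ and $\beta=\frac12(1-\frac5p)$, and we write $\W=W^{4(1-\frac1p),p}$. Note that $\W(J)\hookrightarrow C^{3+\beta}(J)$.

\subsection{The semilinear problem}

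If we omit the conditions $|u'|=1$ and $u(t,\partial J)\subseteq M$ from the definition of an arc-length flow, there remains the system
\begin{equation}\label{eq:semi}
\left\{\begin{aligned}
\partial_tu+2u''''&=F(u):=-\mu u''+(\varphi-\mu')u'&&\text{on }J,\\
u'&=G_1(u):=\tau\xi(u)&&\text{on }\partial J,\\
u'''&=G_3(u):=\tau D\xi(u)u''-|u''|^2u'&&\text{on }\partial J.
\end{aligned}\right.
\end{equation}
We abbreviate $\Nn=(F,G_1,G_3)$.

For $0<T\leq1$ let $\X_T=W^{1,p}(0,T;L^p(J))\cap L^p(0,T;W^{4,p}(J))$. For noninteger $\ell>0$, let $\Cc^\ell_T$ be the parabolic H\"older space $C^{\ell/4,\ell}([0,T]\times J)$ with the norm
\[
\|u\|_{\Cc^\ell_T}=\sum_{0\leq j<\ell}\ \sup_{s}\|\partial_s^ju(\cdot,s)\|_{C^{(\ell-j)/4}([0,T])}
+\sum_{0\leq 4i<\ell}\ \sup_{t}\|\partial_t^iu(t,\cdot)\|_{C^{\ell-4i}(J)},
\]
and let $\Cc^0_T=C^0([0,T]\times J)$. The data of the linear problem will lie in
\[
\F^\ell_T=\Cc^\ell_T\times C^{(\ell+3)/4}([0,T])\times C^{(\ell+1)/4}([0,T]),
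\]
where the last two factors contain the boundary values at both ends. From the definition of the H\"older norms,
\begin{equation}\label{eq:gain}
\|z\|_{\F^0_T}\leq2\,T^{\beta/4}\|z\|_{\F^\beta_T}\qquad\text{if $z\in\F^\beta_T$ vanishes at }t=0.
\end{equation}
The next statement is classical; see Appendix~\ref{app:linear} for its derivation from the literature.

\begin{proposition}\label{prop:linear}
Let $0<T\leq1$, $u_0\in\W(J)$ and $z=(f,g_1,g_3)\in\F^0_T$, with $u_0'=g_1(0)$ and $u_0'''=g_3(0)$ on $\partial J$. Then
\begin{equation}\label{eq:linear}
\partial_tu+2u''''=f,\qquad u'=g_1\ \text{ and }\ u'''=g_3\ \text{ on }\partial J,\qquad u(0,\cdot)=u_0
\end{equation}
has a unique solution $u\in\X_T$, and the following hold.
\begin{enumerate}[(a)]
\item We have $u\in C^0([0,T];\W)$ and $\|u\|_{\Cc^{3+\beta}_T}\leq C(p,L)\big(\|u_0\|_{\W}+\|z\|_{\F^0_T}\big)$.
\item If $\ell>0$ is not an integer, $u_0=0$, and $z\in\F^\ell_T$ vanishes for $t$ near $0$, then $\|u\|_{\Cc^{\ell+4}_T}\leq C(\ell,T,L)\|z\|_{\F^\ell_T}$.
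\end{enumerate}
\end{proposition}

The linear problem gains four derivatives, whereas $\Nn$ loses only three.

\begin{lemma}\label{lem:N}
Let $\ell>0$ be noninteger and $R\geq1$. On the set of all $u$ with $\|u\|_{\Cc^{\ell+3}_T}\leq R$ and $\min_t\|u''(t,\cdot)\|\geq1/R$, the map $\Nn\colon\Cc^{\ell+3}_T\to\F^\ell_T$ is bounded and Lipschitz continuous. For $\ell=\beta$ the constants are independent of $T\in(0,1]$.
\end{lemma}

\begin{proof}
The functions $u',u'',u'''$ lie in $\Cc^\ell_T$. By \eqref{eq:defs}, $F(u)$ is obtained from them by sums and products, by the linear operations $f\mapsto\int_0^sf$ and $f\mapsto f(\cdot,s_0)$ with $s_0\in\partial J$, and by taking the reciprocal of $\|u''\|^2\geq R^{-2}$. Each of these operations is bounded and Lipschitz on bounded subsets of $\Cc^\ell_T$, if functions of $t$ alone are regarded as constant in $s$.

On $\partial J$ we have $u\in C^{(\ell+3)/4}([0,T])$ and $u,u',u''\in C^{(\ell+1)/4}([0,T])$. These spaces are algebras, and composition with $\xi$ or $D\xi$ is bounded and Lipschitz on their bounded subsets. This gives the claim for $G_1$ and $G_3$.

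For $\ell=\beta$ all H\"older exponents in time are less than one. In that case only the product and chain rules for H\"older seminorms are used, and their constants do not involve $T$.
\end{proof}

\subsection{Existence, uniqueness and smoothing}

\begin{proposition}\label{prop:local}
For each $K\geq1$ there are $T_*\in(0,1]$ and constants $C_k$, $k\in\N$, depending only on $K,p,L$ and $M$, with the following property. Let $u_0\in\W(J)$ satisfy \eqref{eq:bc} and
\[
\|u_0-u_0(0)\|_{\W}\leq K,\qquad\|u_0''\|\geq1/K.
\]
Then \eqref{eq:semi} has a solution $u\in\X_{T_*}\cap C^0([0,T_*];\W)$ with $u(0,\cdot)=u_0$ such that
\begin{enumerate}[(i)]
\item $\|u''(t,\cdot)\|\geq1/(2K)$ and $u(t,\partial J)\subseteq B_\delta(M)$ for all $t\in[0,T_*]$;
\item every smooth solution of \eqref{eq:semi} that starts at $u_0$ agrees with $u$ as long as both exist;
\item $u$ is smooth on $(0,T_*]\times J$, and $\|u'(T_*,\cdot)\|_{C^k(J)}\leq C_k$ for all $k$.
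\end{enumerate}
\end{proposition}

\begin{proof}
Translating $u_0$ and $M$ together, we may assume $u_0(0)=0$.

\textbf{Step 1: existence.} For $u\in\Cc^{3+\beta}_T$ with $u(0,\cdot)=u_0$ and $u''(t,\cdot)\not\equiv0$ for all $t$, let $\Gamma u$ be the solution of \eqref{eq:linear} with $z=\Nn(u)$. The compatibility conditions hold by \eqref{eq:bc}. Put $\bar u(t,\cdot)=u_0$. By Proposition~\ref{prop:linear}(a) and Lemma~\ref{lem:N}, there is $R=R(K,p,L,M)$ with $\|\Gamma\bar u-\bar u\|_{\Cc^{3+\beta}_T}\leq R/2$ for all $T\leq1$. Consider the closed set
\[
B_T=\big\{u\in\Cc^{3+\beta}_T:\ u(0,\cdot)=u_0,\ \|u-\bar u\|_{\Cc^{3+\beta}_T}\leq R\big\}.
\]
Its elements satisfy $\|u(t,\cdot)-u_0\|_{C^2}\leq CRt^{1/4}$, and hence the two conditions in (i) if $T$ is small. For $u,\tilde u\in B_T$, Proposition~\ref{prop:linear}(a), \eqref{eq:gain} and Lemma~\ref{lem:N} then give
\begin{equation}\label{eq:contraction}
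\|\Gamma u-\Gamma\tilde u\|_{\Cc^{3+\beta}_T}\leq C\|\Nn(u)-\Nn(\tilde u)\|_{\F^0_T}\leq CT^{\beta/4}\|u-\tilde u\|_{\Cc^{3+\beta}_T}.
\end{equation}
Fix $T=T_*$ so small that also $CT_*^{\beta/4}\leq\frac12$. Taking $\tilde u=\bar u$ shows that $\Gamma$ maps $B_{T_*}$ into itself. The fixed point of this contraction is the desired solution.

\textbf{Step 2: uniqueness.} Suppose that a smooth solution $\tilde u$ agrees with $u$ at a time $t_1\geq0$. On $[t_1,t_1+T]$ their difference solves \eqref{eq:linear} with zero initial datum and $z=\Nn(u)-\Nn(\tilde u)$. As in \eqref{eq:contraction}, its $\Cc^{3+\beta}$-norm is at most $CT^{\beta/4}$ times itself, where $C$ now also depends on $\tilde u$. So $u=\tilde u$ on $[t_1,t_1+T]$ for small $T$, and (ii) follows by continuity.

\textbf{Step 3: smoothing.} We show by induction on $k\geq0$ that, for every $\varepsilon\in(0,T_*)$, the $\Cc^{3+\beta+k}$-norm of $u$ on $[\varepsilon,T_*]\times J$ is bounded in terms of $k,\varepsilon,K,p,L,M$. Step~1 gives the case $k=0$. Assume the claim for $k$, and choose a smooth function $\chi(t)$ with $\chi=0$ for $t\leq\frac23\varepsilon$ and $\chi=1$ for $t\geq\varepsilon$. Then $\chi u$ solves \eqref{eq:linear} with zero initial datum and
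\[
z=\chi\,\Nn(u)+\big((\partial_t\chi)u,0,0\big).
\]
Lemma~\ref{lem:N}, applied on $[\frac12\varepsilon,T_*]$, bounds $z$ in $\F^{\beta+k}_{T_*}$. Proposition~\ref{prop:linear}(b) now bounds $\chi u$ in $\Cc^{4+\beta+k}_{T_*}$. This is the claim for $k+1$, and (iii) follows.
\end{proof}

\subsection{From the semilinear problem back to the geometric one}

\begin{proposition}\label{prop:constraints}
If $|u_0'|\equiv1$ in Proposition~\ref{prop:local}, then $|u'|\equiv1$ and $u(t,\partial J)\subseteq M$ for all $t\in[0,T_*]$. In particular, $u$ is an arc-length flow for $t>0$.
\end{proposition}

\begin{proof}
Put $w=\frac12(|u'|^2-1)$ and $b=\varphi-\mu'$, so that $\partial_tu=-2u''''-\mu u''+bu'$. The functions $\mu$ and $b$ are bounded on $[0,T_*]\times J$, since $u\in\Cc^{3+\beta}_{T_*}$. We have
\[
w'=\ip{u'}{u''},\qquad w''=|u''|^2+\ip{u'}{u'''},\qquad 2w'''=\mu'+2\ip{u'}{u''''}.
\]
The ends of $u$ stay in $B_\delta(M)$, so \eqref{eq:xi} and the boundary conditions in \eqref{eq:semi} yield
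\begin{equation}\label{eq:w-bc}
w=w''=0\qquad\text{on }\partial J.
\end{equation}
For $t>0$, the formulas above and \eqref{eq:phi} give
\begin{equation}\label{eq:tangential}
\ip{\partial_tu}{u'}=\varphi-2w'''-\mu w'+2bw,\qquad \ip{\partial_tu}{u''}=\varphi'+bw'.
\end{equation}
Since $\partial_tw=\ip{\partial_tu}{u'}'-\ip{\partial_tu}{u''}$, the term $\varphi'$ cancels, and
\[
\partial_tw=(-2w'''-\mu w'+2bw)'-bw'.
\]
We multiply by $w$ and integrate by parts. Using \eqref{eq:w-bc}, which also gives $\|w'\|^2\leq\|w\|\|w''\|$, we obtain
\[
\frac12\frac{\dd}{\dd t}\|w\|^2+2\|w''\|^2=\int_J\big(\mu(w')^2-3bww'\big)\dd s\leq2\|w''\|^2+C\|w\|^2 .
\]
As $w$ is continuous and $w(0,\cdot)=0$, Gronwall's lemma shows that $w\equiv0$.

Now \eqref{eq:tangential} reads $\ip{\partial_tu}{u'}=\varphi$. On $\partial J$ we conclude that
\[
\partial_t\big(d(u)\big)=\ip{\xi(u)}{\partial_tu}=\tau\ip{u'}{\partial_tu}=\tau\varphi=0.
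\]
The ends start on $M$ and stay in $B_\delta(M)$, so they remain on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $L=\Ll(\gamma_0)$. By Lemma~\ref{lem:reparam}, the arc-length reparametrization $u_0$ of $\gamma_0$ lies in $\W(J)$. It satisfies \eqref{eq:bc} and $\|u_0''\|^2=\E(\gamma_0)>0$. Let $u$ be given by Propositions~\ref{prop:local} and~\ref{prop:constraints}, and let $\sigma$ be the family of diffeomorphisms in Lemma~\ref{lem:reparam}. On a short time interval, $\gamma(t,x)=u(t,\sigma(t,x))$ has the asserted regularity, starts at $\gamma_0$ and satisfies \eqref{eq:bc-geo}. Finally, $\partial_t\gamma=V+(\varphi+\partial_t\sigma)u'$ has the normal part $V$.
\end{proof}

\section{Analysis of the long-time behavior}\label{sec:long}

In this section $C$ depends only on $L$, $M$ and the numbers $E_0,\zeta>0$ below. We use the standard interpolation inequalities
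\begin{equation}\label{eq:interp}
\|f'\|^2\leq C\|f\|\big(\|f\|+\|f''\|\big),\qquad \|f\|_\infty^2\leq C\|f\|\big(\|f\|+\|f'\|\big).
\end{equation}

\subsection{A priori estimates for the Lagrange multiplier and the curve}

The first estimate concerns a single curve and does not use the boundary conditions.

\begin{lemma}\label{lem:elliptic}
Let $u\colon J\to\R^n$ be a smooth unit-speed curve with $\E(u)\leq E_0$ and $L-|u(L)-u(0)|\geq\zeta$. Then $\|u''\|^2\geq\zeta/L^2$, $\|\varphi\|_\infty\leq C\|V\|$, and
\begin{equation}\label{eq:elliptic}
\|u-u(0)\|_{W^{4,2}}+|\lambda|+\|u''\|_\infty^2\leq C\big(1+\|V\|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $e=(u(L)-u(0))/L$ be the mean value of $u'$. Since $|e|\leq1$,
\[
\|u'-e\|^2=\int_J\ip{u'}{u'-e}\dd s=L(1-|e|^2)\geq L(1-|e|)\geq\zeta .
\]
Poincar\'e's inequality gives the lower bound for $\|u''\|$. The bound for $\varphi$ follows from $\varphi(s)=\int_0^s\ip V{u''}\dd r$.

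Next, test \eqref{eq:V} with $\psi(s)=u(s)-u(0)-se$, which vanishes on $\partial J$. Using $\ip{u'''}{u'}=-|u''|^2$, we get
\[
\int_J\ip V\psi\dd s=-2\|u''\|^2-2\big[\ip{u''}{e}\big]_0^L+3\int_J|u''|^2\ip{u'}{u'-e}\dd s-\lambda L(1-|e|^2).
\]
As $|\psi|\leq2L$, it follows that
\begin{equation}\label{eq:lambda}
|\lambda|\leq C\big(1+\|V\|+\|u''\|_\infty\big).
\end{equation}
Put $Z=1+\|u''''\|$. By \eqref{eq:interp} with $f=u''$, we have $\|u'''\|\leq CZ^{1/2}$ and $\|u''\|_\infty\leq CZ^{1/4}$. Inserting these bounds and \eqref{eq:lambda} into
\[
2u''''=-V-\big(3|u''|^2-\lambda\big)u''-6\ip{u''}{u'''}u'
\]
yields $Z\leq C(\|V\|+Z^{3/4})$. By Young's inequality $Z\leq C(1+\|V\|)$, and \eqref{eq:elliptic} follows.
\end{proof}

\subsection{An energy estimate for the velocity}

\begin{proposition}\label{prop:velocity}
Let $u$ be an arc-length flow on $[0,T)$ with $\E(u(0,\cdot))\leq E_0$ and $L-|u(t,L)-u(t,0)|\geq\zeta$ for all $t$. There is $C_0=C_0(L,M,E_0,\zeta)>0$ such that
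\[
t\longmapsto\log\big(1+\|V\|^2\big)+C_0\,\E(u)
\]
is nonincreasing on $[0,T)$.
\end{proposition}

\begin{proof}
Recall that $v=\partial_tu=V+\varphi u'$. Differentiating $\ip V{u'}=0$ in time and using \eqref{eq:v} gives $\ip{\partial_tV}{u'}=-\ip V{v'}=-\ip v{v'}$. Hence
\[
\frac12\frac{\dd}{\dd t}\|V\|^2=\int_J\ip{\partial_tV}{v}\dd s+\int_J\varphi\ip v{v'}\dd s .
\]
By \eqref{eq:V},
\[
\partial_tV=-\big(2v'''+\mu v'+(\partial_t\mu)u'\big)'.
\]
When we integrate by parts against $v$, the term with $\partial_t\mu$ disappears, because $\ip{u'}{v'}=0$ on $J$ and $\ip{u'}{v}=0$ on $\partial J$. After a second integration by parts,
\[
\int_J\ip{\partial_tV}{v}\dd s=-2\|v''\|^2+\int_J\mu|v'|^2\dd s+\big[2\ip{v''}{v'}-2\ip{v'''}{v}-\mu\ip{v'}{v}\big]_0^L .
\]
The time derivative of the third condition in \eqref{eq:bc} is
\[
v'''=\tau D\xi(u)v''+\tau D^2\xi(u)(v,u'')-2\ip{u''}{v''}u'-|u''|^2v'\qquad\text{on }\partial J.
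\]
By \eqref{eq:v} and the symmetry of $D\xi$, its product with $v$ is
\[
\ip{v'''}{v}=\ip{v''}{v'}+\tau\ip{D^2\xi(u)(v,u'')}{v}-|u''|^2\ip{v'}{v}.
\]
Thus the boundary terms containing $v''$ cancel, and we arrive at
\begin{equation}\label{eq:identity}
\begin{aligned}
\frac12\frac{\dd}{\dd t}\|V\|^2+2\|v''\|^2&=\int_J\big(\mu|v'|^2+\varphi\ip v{v'}\big)\dd s\\
&\quad+\Big[\tau\big(\lambda-|u''|^2\big)\ip{D\xi(u)v}{v}-2\tau\ip{D^2\xi(u)(v,u'')}{v}\Big]_0^L .
\end{aligned}
\end{equation}

By \eqref{eq:dissipation}, Lemma~\ref{lem:elliptic} applies at every time. It bounds all coefficients on the right of \eqref{eq:identity} by $C(1+\|V\|)$, and it gives $\|v\|\leq C\|V\|$. By \eqref{eq:interp} and Young's inequality, the right-hand side is therefore at most
\[
C\big(1+\|V\|\big)\|v\|\big(\|v\|+\|v''\|\big)\leq2\|v''\|^2+C\big(1+\|V\|^2\big)\|V\|^2 .
\]
Consequently $\frac{\dd}{\dd t}\log(1+\|V\|^2)\leq C_0\|V\|^2=-C_0\frac{\dd}{\dd t}\E(u)$.
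\end{proof}

\subsection{Global existence and subconvergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\gamma=u(t,\sigma)$ as in Lemma~\ref{lem:gauge} and let $E_0=\E(\gamma(0,\cdot))$. By \eqref{eq:nonflat} and Proposition~\ref{prop:velocity},
\[
1+\|V(t,\cdot)\|^2\leq\big(1+\|V(0,\cdot)\|^2\big)\exp(C_0E_0)\qquad\text{for all }t\in[0,T).
\]
Take $p=6$, so that $W^{4,2}(J)\hookrightarrow W^{10/3,6}(J)=\W(J)$. By Lemma~\ref{lem:elliptic}, all the curves $u(t_0,\cdot)$ with $t_0\in[0,T)$ satisfy the assumptions of Proposition~\ref{prop:local} with one and the same $K$. Let $T_*$ and $C_k$ be the corresponding constants. The solution issuing from $u(t_0,\cdot)$ exists on $[t_0,t_0+T_*]$. It is an arc-length flow by Proposition~\ref{prop:constraints}, and by Proposition~\ref{prop:local}(ii) it agrees with $u$ wherever both are defined.

\textbf{Step 1: $T=\infty$.} Otherwise choose $t_0\in[0,T)$ with $t_0+T_*>T$. Then $u$ extends to an arc-length flow on $[0,t_0+T_*)$. By Lemma~\ref{lem:gauge}, $\sigma$ and hence $\gamma$ extend smoothly to this interval as well, contradicting maximality.

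\textbf{Step 2: subconvergence.} Proposition~\ref{prop:local}(iii) with $t_0=t-T_*$ gives
\[
\|u'(t,\cdot)\|_{C^k(J)}\leq C_k\qquad\text{for all }t\geq T_*\text{ and }k\in\N .
\]
Both $\E(u)$ and the quantity in Proposition~\ref{prop:velocity} are nonincreasing and nonnegative, so $\|V\|^2$ has a limit as $t\to\infty$. This limit is zero, since $\int_0^\infty\|V\|^2\dd t\leq E_0$ by \eqref{eq:dissipation}.

Let $t_j\nearrow\infty$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $u(t_j,\cdot)-u(t_j,0)$ converges in every $C^k(J)$ to a smooth unit-speed curve $u_\infty$. Since $\|u_\infty''\|^2\geq\zeta/L^2$, we can pass to the limit in \eqref{eq:defs} and \eqref{eq:V}. Thus $V=0$ for $u_\infty$, that is, $u_\infty$ is an elastica of length $L$.

If $M$ is compact, the points $u(t_j,0)\in M$ converge along a further subsequence. Then $u(t_j,\cdot)$ itself converges, and \eqref{eq:bc} passes to the limit. Composing with the increasing affine map from $I$ onto $J$ gives the constant-speed parametrizations in the statement.
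\end{proof}

\appendix
\section{Background on the linear problem and on reparametrizations}

\subsection{The linear problem: Proof of Proposition~\ref{prop:linear}}\label{app:linear}

The components of \eqref{eq:linear} decouple, so we have a scalar parabolic equation with constant coefficients. Its boundary conditions satisfy the Lopatinskii--Shapiro condition. Indeed, let $\omega\neq0$ with $\operatorname{Re}\omega\geq0$, and let $y$ be a decaying solution of $\omega y+2y''''=0$ on $[0,\infty)$ with $y'(0)=y'''(0)=0$. Testing with $\bar y$ gives $\omega\int|y|^2+2\int|y''|^2=0$, whence $y=0$. The following results therefore apply for each fixed $T>0$ and $p>5$.

\begin{enumerate}[(1)]
\item \emph{Maximal $L^p$-regularity} \cite[Theorem~2.1]{DHP07}. Let $f\in L^p((0,T)\times J)$, $u_0\in\W(J)$ and $g_j\in W^{1-\frac j4-\frac1{4p},p}(0,T)$ with $g_j(0)=\partial_s^ju_0$ on $\partial J$ for $j=1,3$. Then \eqref{eq:linear} has a unique solution in $\X_T$, and its norm is bounded by a constant times the norms of these data.
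\item \emph{Schauder estimates} \cite[Theorem~4.9]{Sol65}. Let $\ell>0$ be noninteger, let $u_0=0$, and let $z\in\F^\ell_T$ vanish for $t$ near $0$, so that the compatibility conditions of all orders hold. Then \eqref{eq:linear} has a solution with $\|u\|_{\Cc^{\ell+4}_T}\leq C\|z\|_{\F^\ell_T}$.
\end{enumerate}
We also use the embeddings \cite[Proposition~3.2 and Theorem~4.2]{MS12}
\[
\X_T\hookrightarrow C^0([0,T];\W),\qquad \X_T\hookrightarrow W^{\theta,p}\big(0,T;W^{4(1-\theta),p}(J)\big)\quad\text{for }\theta\in(0,1),\ 4\theta\notin\N .
\]
Since $\beta<1-\frac5p$, for each $j\in\{0,1,2,3\}$ we can choose such a $\theta$ with $\frac{3+\beta-j}4+\frac1p<\theta<1-\frac j4-\frac1{4p}$. Morrey's inequality then gives $\X_T\hookrightarrow\Cc^{3+\beta}_T$.

Existence and uniqueness in Proposition~\ref{prop:linear} follow from (1), because $C^{1-\frac j4}\hookrightarrow W^{1-\frac j4-\frac1{4p},p}$. For part (a), extend $z$ to $[0,1]$ by $z(t)=z(T)$ for $t\geq T$, which leaves its $\F^0$-norm unchanged. Apply (1) and the embeddings on $[0,1]$, and restrict to $[0,T]$. The resulting constant does not depend on $T$. Part (b) is (2), since the solution given there lies in $\X_T$. \qed

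\subsection{Reparametrizations of the initial datum}

\begin{lemma}\label{lem:reparam}
Let $p>5$, let $\gamma_0\in\W(I)$ be an immersion of length $L$, and put $\sigma_0(x)=\int_{-1}^x|\partial_x\gamma_0|\dd y$. Then $u_0=\gamma_0\circ\sigma_0^{-1}\in\W(J)$. Moreover, for small $t\geq0$ there are increasing diffeomorphisms $\sigma(t,\cdot)\colon I\to J$ with $\sigma(0,\cdot)=\sigma_0$, smooth in $(t,x)$ for $t>0$, such that $t\mapsto u(t,\sigma(t,\cdot))$ is continuous in $\W(I)$ whenever $t\mapsto u(t,\cdot)$ is continuous in $\W(J)$.
\end{lemma}

\begin{proof}
Let $\theta=1-\frac4p\in(\frac1p,1)$. Then $\W=\{f\in C^3:f'''\in W^{\theta,p}\}$, and $W^{\theta,p}$ is a Banach algebra into which $C^1$ embeds. A change of variables in the Slobodetskii seminorm shows that composition with a $C^1$-diffeomorphism is bounded on $W^{\theta,p}$, in terms of its bi-Lipschitz constant. Since smooth functions are dense in $W^{\theta,p}$, it follows that $(f,\sigma)\mapsto f\circ\sigma$ is continuous into $W^{\theta,p}$, for $f\in W^{\theta,p}$ and diffeomorphisms $\sigma$ in the $C^1$-topology.

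Both $\partial_x^3\sigma_0$ and $u_0'''\circ\sigma_0=\partial_s^3\gamma_0$ are affine expressions in $\partial_x^3\gamma_0$ with $C^1$-coefficients. Hence $\sigma_0\in\W(I)$ and $u_0\in\W(J)$. Extend $\partial_x\sigma_0$ to a function in $W^{2+\theta,p}(\R)$ and let $m(t,\cdot)$ be its mollification at scale $t$, with $m(0,\cdot)=\partial_x\sigma_0$ on $I$. For small $t$ this function is positive on $I$, and we set
\[
\sigma(t,x)=L\int_{-1}^xm(t,y)\dd y\Big/\int_{-1}^1m(t,y)\dd y .
\]
Then $\sigma$ is smooth for $t>0$, and $t\mapsto\sigma(t,\cdot)$ is continuous in $\W(I)$. The last assertion follows from the first paragraph and
\[
\partial_x^3(u\circ\sigma)=(u'''\circ\sigma)(\partial_x\sigma)^3+3(u''\circ\sigma)\,\partial_x\sigma\,\partial_x^2\sigma+(u'\circ\sigma)\,\partial_x^3\sigma .\qedhere
\]
\end{proof}

\end{document}
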